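\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, parskip}
\usepackage{paralist}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Bsm}{B_{\mathrm{sm}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cl}{Cl}
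\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Virtual resolutions on singular toric varieties]{What makes a complex a virtual resolution on a singular toric variety?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loper characterized the bounded virtual resolutions on a smooth projective toric variety by a rank condition and a depth condition. His criterion fails on every singular toric variety. We give rank and depth conditions that characterize virtual resolutions, of finite or infinite length, on an arbitrary normal toric variety $X$. Each matrix in the criterion is built from at most $e(X)+1$ consecutive differentials, where $e(X)$ is a combinatorial invariant that vanishes exactly when $X$ is simplicial. At each point, the differentials are needed only modulo the $(\dim X)$th power of the maximal ideal. We prove that the first number is optimal for every $X$ and that the second is optimal in every dimension. We also find the exact range of lengths in which Loper's criterion remains valid, and we extend our criterion to Mori dream spaces.
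\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Buchsbaum and Eisenbud showed that the acyclicity of a finite free complex can be read from the minors of its differentials. For a map $\varphi$ of finitely generated free modules, let $\rank(\varphi)$ be the largest size of a nonzero minor, and let $I(\varphi)$ be the ideal generated by the minors of that size. The empty minor is $1$, and the unit ideal has infinite depth. A complex is \textbf{acyclic} if its homology vanishes in positive degrees.

\begin{theorem}[\cite{be}]
\label{thm:be}
A complex $[F_0 \xleftarrow{\varphi_1} F_1 \leftarrow \cdots \xleftarrow{\varphi_n} F_n \leftarrow 0]$ of finitely generated free modules over a Noetherian ring is acyclic if and only if $\rank(\varphi_i)+\rank(\varphi_{i+1})=\rank(F_i)$ and $\depth(I(\varphi_i))\ge i$ for all $i\ge 1$.
\end{theorem}

The virtual resolutions of Berkesch, Erman, and Smith \cite{bes} are the graded free complexes over the Cox ring of a toric variety that become acyclic after sheafification. Loper found the corresponding criterion.

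\begin{theorem}[{\cite[Theorem~1.3]{loper}}]
\label{thm:loper}
Let $X$ be a smooth projective toric variety with Cox ring $S$ and irrelevant ideal $B$. A bounded graded free complex $F_\bullet$ over $S$ is a virtual resolution if and only if, for all $i\ge1$,
\begin{enumerate}[(a)]
\item $\rank(\varphi_i)+\rank(\varphi_{i+1})=\rank(F_i)$,
\item $\depth(I(\varphi_i):B^\infty)\ge i$.
\end{enumerate}
\end{theorem}

Booms-Peot and Cobb applied this theorem to generalized Eagon--Northcott complexes \cite{bc}, and Stucky and Yang gave a topological criterion for complexes that come from labeled simplicial complexes \cite{sy}. These results also assume that $X$ is smooth. Virtual resolutions are used on singular toric varieties as well, for instance by Brown and Erman \cite{brown-erman}, and there two difficulties appear. A module can have zero sheaf without being annihilated by a power of $B$. Moreover, the sheaves $\cO_X(\alpha)$ need not be locally free, and if $X$ is not simplicial they need not be Cohen--Macaulay. We give a criterion that covers all of these cases (Theorem~\ref{mainthm}) and prove that its shape is optimal (Theorem~\ref{thm:sharp}).

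\subsection*{Notation}
Except in Section~\ref{sec:mds}, $X$ is a normal toric variety of dimension $d\ge1$ over an algebraically closed field $\kk$ of any characteristic. As usual for Cox's construction \cite{cox}, $X$ has no torus factors. It need not be simplicial, complete, or quasi-projective. Let $\Sigma$ be its fan, $L$ its character lattice, and $v_\rho$ the primitive generator of a ray $\rho$. The Cox ring $S=\kk[x_\rho \mid \rho\in\Sigma(1)]$ is graded by $\Cl(X)$, and $[M]_\alpha$ denotes the degree $\alpha$ part of a graded module $M$. For $m\in L$, put $\chi^m=\prod_\rho x_\rho^{\langle m,v_\rho\rangle}$. For $\sigma\in\Sigma$, put
\[
x^{\hat\sigma}=\prod_{\rho\notin\sigma(1)}x_\rho,\qquad S_\sigma=S[1/x^{\hat\sigma}],\qquad R_\sigma=[S_\sigma]_0,\qquad A_\sigma=\kk[\sigma^\perp\cap L]\subseteq R_\sigma .
\]
Thus $U_\sigma=\Spec R_\sigma$ is an affine chart of $X$, and $\widetilde M(U_\sigma)=[M\otimes_S S_\sigma]_0$. The Laurent polynomial ring $A_\sigma$ is the coordinate ring of the torus orbit $O_\sigma$. The monomials $x^{\hat\sigma}$ generate $B$, and those with $\sigma$ smooth generate an ideal $\Bsm\subseteq B$.

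\begin{definition}[{cf.\ \cite{bes,brown-erman}}]
\label{def:vres}
A \textbf{free complex} over $S$ is a graded complex
\[F_\bullet=[F_0\xleftarrow{\varphi_1}F_1\xleftarrow{\varphi_2}F_2\longleftarrow\cdots]\]
of finitely generated graded free modules, possibly of infinite length. It is a \textbf{virtual resolution} (of $\coker\varphi_1$) if the complex of sheaves $\widetilde{F_\bullet}$ is acyclic.
\end{definition}

For a cone $\sigma$, let $\delta(\sigma)$ be the least size of a set of rays of $\sigma$ that is contained in no proper face of $\sigma$. Set
\[e(\sigma)=\dim\sigma-\delta(\sigma),\qquad e(X)=\max_{\sigma\in\Sigma}e(\sigma).\]
Then $e(X)=0$ exactly when $X$ is simplicial (Lemma~\ref{lem:height}). At the other extreme, the cone over a cube of positive dimension has $e(\sigma)=\dim\sigma-2$.

In Definition~\ref{def:W} we attach to each cone an explicit complex $W^\sigma$ of graded $S_\sigma$-modules, of length $e(\sigma)$, whose graded pieces are finitely generated free $A_\sigma$-modules. It is a truncated Koszul complex taken modulo certain monomial ideals. A free complex $F_\bullet$ then gives a complex of finitely generated free $A_\sigma$-modules
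\[F^\sigma_\bullet=[F_\bullet\otimes_S W^\sigma]_0,\qquad F_i^\sigma=\bigoplus_{j=0}^{e(\sigma)}[F_{i-j}\otimes_S W^\sigma_j]_0 .\]
Its differential $\varphi_i^\sigma$ is a block bidiagonal matrix built from $\varphi_{i-e(\sigma)},\dots,\varphi_i$. When $\sigma$ is smooth, $F^\sigma_\bullet$ is the restriction of $\widetilde{F_\bullet}$ to $O_\sigma$. We can now state our criterion.

\begin{theorem}
\label{mainthm}
Let $X$ be a normal toric variety without torus factors. A free complex $F_\bullet$ over its Cox ring is a virtual resolution if and only if, for every cone $\sigma$ and every $i>\dim\sigma$,
\begin{enumerate}[(a)]
\item $\rank(\varphi^\sigma_i)+\rank(\varphi^\sigma_{i+1})=\rank(F^\sigma_i)$,
\item $\depth(I(\varphi^\sigma_i))\ge i-\dim\sigma$.
\end{enumerate}
The conditions for the smooth cones, taken together, are equivalent to the conditions of Theorem~\ref{thm:loper} with $\Bsm$ in place of $B$.
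\end{theorem}

For smooth $X$ we have $\Bsm=B$, so Theorem~\ref{thm:loper} is a special case. For a simplicial cone, one may replace $W^\sigma$ by the single module $S_\sigma/\langle x_\rho^{n_\rho}\mid\rho\in\sigma(1)\rangle$, where $n_\rho$ is the order of $\deg(x_\rho)$ in $\Cl(U_\sigma)$ (Remark~\ref{rem:simplicial}).

\begin{example}
Let $X=\PP(1,1,2)$, with $S=\kk[x,y,z]$ and $\deg(z)=2$. Place the Koszul complex on $x,y$ in homological degrees $1,2,3$:
\[F_\bullet=[0\longleftarrow S(-a)\longleftarrow S(-a-1)^2\longleftarrow S(-a-2)\longleftarrow0].\]
The ideal $I(\varphi_3):B^\infty=\langle x,y\rangle$ has depth $2$, so Loper's condition (b) fails. However, the only homology module is $\kk[z](-a)$, and its sheaf is zero exactly when $a$ is odd.

Theorem~\ref{mainthm} detects this parity. At the singular cone $\sigma$, use $S_\sigma/\langle x^2,y^2\rangle$ and set $z=1$. The conditions for $\sigma$ say that $\varphi_3^\sigma\colon f\mapsto(-yf,xf)$ is injective. If $a$ is odd, then $F_3^\sigma$ has basis $x,y$ and the map is injective. If $a$ is even, then $F_3^\sigma$ has basis $1,xy$, and $xy$ lies in the kernel.
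\end{example}

The conditions of Theorem~\ref{thm:loper} depend only on the rank of each differential at each point. Theorem~\ref{mainthm} uses more: it looks at infinitesimal neighborhoods of points, and at several differentials at once. The next definition measures both features. For a closed point $p\in X$, let $\fm_p$ be the maximal ideal of $\cO_{X,p}$, and let $S_p=\bigoplus_{\alpha}\cO_X(\alpha)_p$, which is a localization of $S$.

\begin{definition}
Two free complexes $F_\bullet$ and $F'_\bullet$ are \textbf{$(w,\ell)$-equivalent} if, for every closed point $p\in X$ and every $i\ge0$, the segments
\[[F_i\leftarrow\cdots\leftarrow F_{i+w}]\qquad\text{and}\qquad[F'_i\leftarrow\cdots\leftarrow F'_{i+w}]\]
become isomorphic graded complexes after tensoring with $S_p/\fm_p^\ell S_p$. No compatibility between the isomorphisms is required.
\end{definition}

\begin{theorem}
\label{thm:sharp}
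Let $X$ be a normal toric variety of dimension $d$ without torus factors.
\begin{enumerate}[(1)]
\item A free complex that is $(e(X)+1,d)$-equivalent to a virtual resolution is a virtual resolution.
\item Suppose $e(X)\ge1$. For every $\ell\ge1$, there are two bounded $(e(X),\ell)$-equivalent free complexes with the same terms, exactly one of which is a virtual resolution.
\item Suppose $d\ge2$ and $X$ is the hypersurface $z_0\cdots z_d=y^{d+1}$ in $\PP^{d+1}$. There are two bounded free complexes with the same terms that are $(w,d-1)$-equivalent for every $w$, exactly one of which is a virtual resolution.
\end{enumerate}
\end{theorem}

In particular, virtual resolutions can be recognized from the individual differentials, known to a fixed finite order at each point, if and only if $X$ is simplicial. Part (3) shows that $d$ is the best exponent depending only on the dimension; a given $X$ may admit a smaller one. Part (1) may be compared with Eisenbud's theorem that exactness survives small adic perturbations \cite{eis74}, in which the required order depends on the complex.

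We also determine how far Loper's original conditions reach. Let $c(X)$ be the minimum of $\delta(\sigma)$ over the singular cones, with $c(X)=\infty$ if there are none. For simplicial $X$ this is the codimension of the singular locus.

\begin{theorem}
\label{thm:range}
On every $X$, conditions (a) and (b) of Theorem~\ref{thm:loper} imply that $F_\bullet$ is a virtual resolution. The converse holds for complexes of length at most $c(X)$. If $X$ is singular, then there is a virtual resolution of length $c(X)+1$ that violates (b) and has a twist that is not a virtual resolution.
\end{theorem}

\subsection*{Outline}
Section~\ref{sec:test} constructs the complexes $W^\sigma$. The main tool is the Skoda complex of multiplier ideals \cite[\S9.6.C]{laz}, whose inclusion in the Koszul complex was used by Lazarsfeld and Lee to study syzygies \cite{ll}. Theorem~\ref{mainthm} is proved in Section~\ref{sec:proof}, Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}, and Theorem~\ref{thm:range} in Section~\ref{sec:range}. Section~\ref{sec:mds} extends the criterion to varieties with a finitely generated Cox ring.

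\section{Test Complexes}
\label{sec:test}

The homology of $\widetilde{F_\bullet}$ along a subvariety can be detected by a Koszul complex. In order to apply Theorem~\ref{thm:be}, we replace the Koszul complex by a smaller complex whose graded pieces are vector bundles on the subvariety. The replacement must be $S$-linear, so that it can be tensored with $F_\bullet$.

For an affine open set $U\subseteq X$, put $S_U=\bigoplus_\alpha\Gamma(U,\cO_X(\alpha))$. Thus $S_{U_\sigma}=S_\sigma$ and $\widetilde{F_\bullet}(U)=[F_\bullet\otimes_SS_U]_0$. We write $K(\theta;M)$ for the Koszul complex of a sequence $\theta$ on a module $M$, and $H_j(\theta;M)$ for its homology.

\begin{definition}
\label{def:test}
Let $Z$ be a smooth irreducible closed subvariety of codimension $s$ in an affine open set $U$, with coordinate ring $A$. A \textbf{test complex} for $(U,Z)$ is a complex $W=[W_0\leftarrow\cdots\leftarrow W_e]$ of graded $(S\otimes_\kk A)$-modules, with $A$ in degree zero, such that:
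\begin{enumerate}[(i)]
\item every $[W_j]_\alpha$ is a finitely generated projective $A$-module;
\item there are $\theta_1,\dots,\theta_s\in\cO_X(U)$ with common zero set $Z$ and a quasi-isomorphism $K(\theta;S_U)\to W$ of complexes of graded $S$-modules.
\end{enumerate}
\end{definition}

For a complex $C$, let $\tau_{\le e}C$ be the quotient complex with terms $C_j$ for $j<e$, with $\coker(C_{e+1}\to C_e)$ in degree $e$, and with zero above. The map $C\to\tau_{\le e}C$ is a quasi-isomorphism if $H_j(C)=0$ for $j>e$.

Fix a cone $\sigma$ of dimension $s\ge1$, and write $T=S_\sigma$ and $A=A_\sigma$. Let $\fa\subseteq R_\sigma$ be the ideal of $O_\sigma$. It is spanned by the $\chi^m$ with $m\in\sigma^\vee\setminus\sigma^\perp$. Choose a splitting $L=(\sigma^\perp\cap L)\oplus L'$. The ring $R'=\kk[\sigma^\vee\cap L']$ has dimension $s$ and admits a positive grading. If $\fn$ is its monomial maximal ideal, then $R_\sigma=A\otimes_\kk R'$ and $\fa=A\otimes_\kk\fn$.

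Given $\alpha\in\Cl(X)$, fix a Laurent monomial $x^b$ of degree $\alpha$, and let $N_\alpha$ be the span of the monomials $x^b\chi^m\in T$ with $m\in L'$. The monomials of $A$ do not involve the variables $x_\rho$ with $\rho\in\sigma(1)$. Hence
\begin{equation}
\label{eq:split}
[T]_\alpha=A\otimes_\kk N_\alpha .
\end{equation}
Since $\cO_X(\alpha)$ is coherent, $N_\alpha$ is a finitely generated $R'$-module.

The next lemma explains the invariant $\delta(\sigma)$. Bruns and Gubeladze showed that the depth of $\fa T$ is the smallest depth of a divisorial ideal \cite[Theorem~4.1]{bg}.

\begin{lemma}
\label{lem:height}
The ideal $\fa T$ has depth $\delta(\sigma)$. Moreover $e(\sigma)\ge0$, with equality if and only if $\sigma$ is simplicial.
\end{lemma}

\begin{proof}
The minimal primes of the monomial ideal $\fa T$ have the form $\langle x_\rho\mid\rho\in I\rangle$ with $I\subseteq\sigma(1)$. Such a prime contains $\fa T$ exactly when no $m\in\sigma^\vee\setminus\sigma^\perp$ vanishes on $I$, that is, when $I$ lies in no proper face. As $T$ is regular, the first claim follows.

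Any $s$ linearly independent rays lie in no proper face, so $\delta(\sigma)\le s$. Equality holds if $\sigma$ is simplicial. Otherwise, choose $s+1$ rays that span the same space as $\sigma$. They satisfy a relation $\sum_{I_+}a_\rho v_\rho=\sum_{I_-}a_\rho v_\rho$ with positive coefficients and disjoint index sets. Because $\sigma$ is strongly convex and its rays are extremal, $|I_-|\ge2$. A face containing $I_+$ contains $I_-$. Deleting $I_-$ from the chosen rays therefore leaves at most $s-1$ rays that lie in no proper face.
\end{proof}

For $\lambda\in\RR_{\ge0}^{\sigma(1)}$, set
\[\nu(\lambda)=\min\Big\{\sum_{\rho\in\sigma(1)}\lambda_\rho\langle m,v_\rho\rangle\;\Big|\;\chi^m\in\fa\Big\}.\]
It suffices to let $\chi^m$ run over generators of $\fa$, so $\nu$ is concave and piecewise linear. For an integer $r\ge0$, let $J_r\subseteq T$ be the ideal spanned by the Laurent monomials $x^a$ such that
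\[\sum_{\rho\in\sigma(1)}(a_\rho+1)\lambda_\rho>r\,\nu(\lambda)\quad\text{for all nonzero }\lambda\in\RR_{\ge0}^{\sigma(1)}.\]
In characteristic zero, this is Howald's formula for the multiplier ideal of $\fa^rT$ \cite{howald}. Directly from the definition, $J_0=T$ and $\fa J_r\subseteq J_{r+1}$. In particular, $\fa^rT\subseteq J_r$.

Since $\kk$ is infinite, there are $\theta_1,\dots,\theta_s\in\fn$ that generate a reduction of the maximal ideal of $R'_\fn$ \cite{nr}. General linear combinations of the monomial generators of $\fn$ will do. Thus for some $f\in R'\setminus\fn$ and some $n\ge0$,
\begin{equation}
\label{eq:reduction}
\fn^{n+1}R'_f=\langle\theta\rangle\,\fn^nR'_f .
\end{equation}
The modules $\bigwedge^j\kk^s\otimes_\kk J_{s-j}$ form a subcomplex $\mathcal J$ of $K(\theta;T)$, called the Skoda complex.

\begin{definition}
\label{def:W}
Set $W^\sigma=\tau_{\le e(\sigma)}\big(K(\theta;T)/\mathcal J\big)$. Explicitly,
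\[W^\sigma=\tau_{\le e(\sigma)}\Big[T/J_s\xleftarrow{\ \theta\ }(T/J_{s-1})^{s}\longleftarrow(T/J_{s-2})^{\binom s2}\longleftarrow\cdots\Big].\]
For the zero cone, set $W^\sigma=S_\sigma$.
\end{definition}

In characteristic zero the following lemma is a case of \cite[Theorem~9.6.36]{laz}. We follow the same proof and verify the required vanishing combinatorially, so that it applies in every characteristic.

\begin{lemma}
\label{lem:skoda}
The localized complex $\mathcal J_f$ is exact.
\end{lemma}

\begin{proof}
View $\Spec T$ as the toric variety of the orthant $\RR_{\ge0}^{\sigma(1)}\subseteq\RR^{\Sigma(1)}$. Choose a smooth subdivision $\Delta$ of the orthant such that $\nu$ is linear on each of its cones. Let $Y\to\Spec T$ be the corresponding morphism. With $\lambda$ running over the primitive ray generators of $\Delta$ and $|\lambda|=\sum_\rho\lambda_\rho$, put
\[E=\sum_\lambda\nu(\lambda)D_\lambda,\qquad\mathcal L_r=\cO_Y\Big(\sum_\lambda(|\lambda|-1)D_\lambda-rE\Big).\]
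Then $\fa\cO_Y=\cO_Y(-E)$.

We claim that $H^0(Y,\mathcal L_r)=J_r$ and $H^i(Y,\mathcal L_r)=0$ for $i>0$ and $r\ge0$. Fix a Laurent monomial $x^a$ and let $h(\lambda)=\sum_\rho(a_\rho+1)\lambda_\rho-r\nu(\lambda)$. This function is convex, linear on the cones of $\Delta$, and integral at lattice points. The fan $\Delta$ triangulates the simplex $\{|\lambda|=1\}$. Let $V$ be the induced subcomplex on the vertices where $h\le0$. The degree $a$ part of $H^i(Y,\mathcal L_r)$ is the reduced cohomology $\widetilde H^{i-1}(V;\kk)$; see \cite[Theorem~9.1.3]{CLS}, whose proof works over any field.

The complex $V$ is empty exactly when $x^a\in J_r$, which computes $H^0$. Suppose $V$ is nonempty. In each simplex, shrink to zero the barycentric coordinates of the vertices where $h>0$, and renormalize. This is a deformation retraction of the convex set $\{|\lambda|=1,\ h\le0\}$ onto $V$. So $V$ is contractible, and the claim follows.

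By \eqref{eq:reduction}, the $\theta_j$ generate the invertible ideal $\cO_Y(-E)$ on the open set $Y_f$ where $f\ne0$. Their Koszul complex gives an exact sequence
\[0\longleftarrow\mathcal L_s\longleftarrow\kk^s\otimes\mathcal L_{s-1}\longleftarrow\cdots\longleftarrow{\textstyle\bigwedge^s}\kk^s\otimes\mathcal L_0\longleftarrow0\]
on $Y_f$. By the claim its terms have no higher cohomology, so its complex of global sections $\mathcal J_f$ is exact.
\end{proof}

\begin{proposition}
\label{prop:W}
For each cone $\sigma$ there is an affine open set $U$ with $O_\sigma\subseteq U\subseteq U_\sigma$ such that $W^\sigma$ is a test complex for $(U,O_\sigma)$. Its graded pieces are free over $A_\sigma$, and it is annihilated by the $d$th power of the ideal of $O_\sigma$.
\end{proposition}

\begin{proof}
This is clear for the zero cone, so keep the notation above. The complex $W^\sigma$ is annihilated by $\fa^s$, and $s\le d$. Membership of a monomial in $J_r$ depends only on its exponents indexed by $\sigma(1)$. Hence \eqref{eq:split} restricts to $[J_r]_\alpha=A\otimes_\kk(J_r\cap N_\alpha)$. Since the $\theta_j$ lie in $R'$, it follows that $[W^\sigma_j]_\alpha$ is the tensor product of $A$ with a quotient of $\bigwedge^j\kk^s\otimes N_\alpha/\fn^sN_\alpha$. It is therefore free of finite rank.

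Let $U=\Spec(R_\sigma)_f$, so that $S_U=T_f$. By \eqref{eq:reduction}, the zero set of $\theta$ in $U$ is $O_\sigma$. The element $f$ is a unit modulo $\fa^s$, so it acts invertibly on $K(\theta;T)/\mathcal J$. Lemma~\ref{lem:skoda} thus gives a quasi-isomorphism $K(\theta;T_f)\to K(\theta;T)/\mathcal J$. Finally, $\langle\theta\rangle T_f$ has the same radical as $\fa T_f$, and so it has depth $\delta(\sigma)$ by Lemma~\ref{lem:height}. By depth sensitivity \cite[Theorem~1.6.17]{bh}, $H_j(\theta;T_f)=0$ for $j>s-\delta(\sigma)=e(\sigma)$. The truncation is therefore a quasi-isomorphism as well.
\end{proof}

\begin{example}
If $\sigma$ is smooth, then $\nu(\lambda)=\min_\rho\lambda_\rho$. Thus $J_r=T$ for $r<s$, and $W^\sigma=T/\langle x_\rho\mid\rho\in\sigma(1)\rangle$.

For a nonsimplicial example, let $X=U_\sigma$ be the three-dimensional quadric cone. Here $S=\kk[x_0,x_1,y_0,y_1]$ with degrees $1,1,-1,-1$, and $\fa S=\langle x_0,x_1\rangle\langle y_0,y_1\rangle$. We have $e(\sigma)=1$ and $J_r=\fa^{r-1}S$ for $r\ge1$, and we may take
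\[W^\sigma=\Big[S/\fa^2S\xleftarrow{\ (x_0y_0,\ \ x_1y_1,\ \ x_0y_1+x_1y_0)\ }(S/\fa S)^3\Big].\]
In degree $\alpha$ the two terms have dimensions $3|\alpha|+5$ and $3|\alpha|+3$.
\end{example}

Later we need a less precise construction that applies to an arbitrary sequence. It goes back to Serre \cite[Chapter~IV, A.3]{serre}.

\begin{lemma}
\label{lem:serre}
Let $\theta_1,\dots,\theta_s$ be elements of degree zero in a Noetherian graded ring $T$, and let $\fq=\langle\theta\rangle$. There is a quasi-isomorphism from $K(\theta;T)$ onto a graded quotient complex that is annihilated by a power of $\fq$.
\end{lemma}

\begin{proof}
The Koszul homology of $\theta_1t,\dots,\theta_st$ on the Rees algebra $T[\fq t]$ is finitely generated and annihilated by $\fq t$. It therefore vanishes in $t$-degree $n$ for $n\gg0$. This says that the subcomplex of $K(\theta;T)$ with terms $\fq^{n-j}K_j(\theta;T)$ is exact. Take the quotient by this subcomplex.
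\end{proof}

\section{Recognizing Virtual Resolutions}
\label{sec:proof}

We prove Theorem~\ref{mainthm} by adding one orbit at a time. The two lemmas below allow complexes of infinite length. For maps of projective modules over a domain, ranks and ideals of minors are defined locally.

\begin{lemma}
\label{lem:unbounded}
Let $G_\bullet=[G_0\xleftarrow{\psi_1}G_1\xleftarrow{\psi_2}\cdots]$ be a complex of finitely generated projective modules over a regular Noetherian domain $A$. It is acyclic if and only if $\rank(\psi_i)+\rank(\psi_{i+1})=\rank(G_i)$ and $\depth(I(\psi_i))\ge i$ for all $i\ge1$.
\end{lemma}

\begin{proof}
Both assertions are local, so assume that $A$ is local. Let $n>\dim A$. Each assertion implies that $\coker\psi_{n+1}$ is free. Indeed, the first makes it an $n$th syzygy, and the second forces $I(\psi_{n+1})=A$. In either case,
\[[G_0\longleftarrow\cdots\longleftarrow G_{n-1}\longleftarrow\coker\psi_{n+1}\longleftarrow0]\]
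is a finite free complex whose last term has rank $\rank(G_n)-\rank(\psi_{n+1})$. In degrees at most $n$ it has the same homology and the same ideals of minors as $G_\bullet$. Apply Theorem~\ref{thm:be} and let $n$ grow.
\end{proof}

The second lemma is a form of depth sensitivity for complexes; compare \cite{fi}.

\begin{lemma}
\label{lem:koszul}
Let $C$ be a complex over a ring $R$, and let $\theta_1,\dots,\theta_s\in R$. Suppose each $H_i(C)$ with $i>0$ is annihilated by a power of $\langle\theta\rangle$. Then $C$ is acyclic if and only if $H_i(C\otimes K(\theta;R))=0$ for all $i>s$.
\end{lemma}

\begin{proof}
Put $C^j=C\otimes K(\theta_1,\dots,\theta_j;R)$. There are exact sequences
\[H_{i+1}(C^{j-1})\longrightarrow H_{i+1}(C^j)\longrightarrow H_i(C^{j-1})\xrightarrow{\ \pm\theta_j\ }H_i(C^{j-1}).\]
By induction on $j$, each $H_i(C^j)$ with $i>j$ is annihilated by a power of $\langle\theta\rangle$. If the homology of $C^{j-1}$ vanishes above degree $j-1$, then that of $C^j$ vanishes above degree $j$. Conversely, suppose the homology of $C^j$ vanishes above degree $j$. For $i>j-1$, the element $\theta_j$ is then both injective and nilpotent on $H_i(C^{j-1})$, so this module is zero.
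\end{proof}

\begin{proposition}
\label{prop:step}
Let $W$ be a test complex for $(U,Z)$, and let $s=\codim Z$. Let $F_\bullet$ be a free complex such that $\widetilde{F_\bullet}$ is acyclic on $U\setminus Z$, and write $(G_\bullet,\psi)=[F_\bullet\otimes_SW]_0$. Then $\widetilde{F_\bullet}$ is acyclic on $U$ if and only if, for all $i>s$,
\[\rank(\psi_i)+\rank(\psi_{i+1})=\rank(G_i)\qquad\text{and}\qquad\depth(I(\psi_i))\ge i-s.\]
\end{proposition}

\begin{proof}
Tensoring with $F_\bullet$ preserves quasi-isomorphisms, as does taking the degree zero part. Hence $G_\bullet$ has the same homology as $\widetilde{F_\bullet}(U)\otimes K(\theta;\cO_X(U))$. The higher homology modules of $\widetilde{F_\bullet}(U)$ are finitely generated and supported on the zero set of $\theta$. By Lemma~\ref{lem:koszul}, they vanish if and only if $H_i(G_\bullet)=0$ for all $i>s$. Now apply Lemma~\ref{lem:unbounded} to $[G_s\leftarrow G_{s+1}\leftarrow\cdots]$, with $G_s$ placed in degree zero.
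\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We show by induction on $\dim\sigma$ that $\widetilde{F_\bullet}$ is acyclic on $U_\sigma$ if and only if (a) and (b) hold for every face of $\sigma$. The set $U_\sigma\setminus O_\sigma$ is the union of the charts of the proper faces. So the conditions for the proper faces are equivalent to acyclicity on $U_\sigma\setminus O_\sigma$. When these hold, Propositions~\ref{prop:W} and~\ref{prop:step} show that the conditions for $\sigma$ are equivalent to acyclicity on $U_\sigma$. This completes the induction and proves the first assertion.

Faces of smooth cones are smooth. The conditions for the smooth cones therefore say that $[F_\bullet\otimes S_\sigma]_0$ is acyclic for every smooth $\sigma$. For such a cone $\Cl(U_\sigma)=0$, so the degrees of the $x_\rho$ with $\rho\notin\sigma(1)$ generate $\Cl(X)$. Thus $S_\sigma$ has a unit in every degree, and $[F_\bullet\otimes S_\sigma]_0$ is acyclic if and only if $F_\bullet\otimes S_\sigma$ is. (This observation is also the basis of Loper's proof.) By Lemma~\ref{lem:unbounded}, these complexes are all acyclic exactly when $F_\bullet$ satisfies the rank condition and every prime containing $I(\varphi_i)$ but not $\Bsm$ has height at least $i$. The minimal primes of $I(\varphi_i):\Bsm^\infty$ are the minimal primes of $I(\varphi_i)$ that do not contain $\Bsm$. So the last condition says that $\depth(I(\varphi_i):\Bsm^\infty)\ge i$.
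\end{proof}

\begin{remark}
\label{rem:simplicial}
The proof allows $W^\sigma$ to be replaced by any test complex for a pair $(U,O_\sigma)$ with $U\subseteq U_\sigma$. Suppose $\sigma$ is simplicial. For each $\rho\in\sigma(1)$, there is an $m\in L'$ such that $\chi^m$ is $x_\rho^{n_\rho}$ times a unit of $S_\sigma$. These characters cut out $O_\sigma$ and form a regular sequence on $S_\sigma$. By \eqref{eq:split}, the quotient $S_\sigma/\langle x_\rho^{n_\rho}\mid\rho\in\sigma(1)\rangle$ is a test complex for $(U_\sigma,O_\sigma)$.
\end{remark}

\section{Optimality of the Criterion}
\label{sec:sharp}

This section proves the three parts of Theorem~\ref{thm:sharp}. The first follows from the length and the annihilator of $W^\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $p\in O_\sigma$ be a closed point. Its ideal in $R_\sigma$ is generated by the ideal of $O_\sigma$ together with the ideal of $p$ in $A_\sigma$. By Proposition~\ref{prop:W}, $W^\sigma\otimes_{A_\sigma}\kk(p)$ is therefore a complex of $S_p/\fm_p^dS_p$-modules. For $i>\dim\sigma$, it follows that the size of $\varphi_i^\sigma$ and its rank at $p$ depend only on the isomorphism class of
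\[[F_{i-e(\sigma)-1}\leftarrow\cdots\leftarrow F_i]\otimes_SS_p/\fm_p^dS_p .\]
These numbers determine conditions (a) and (b) of Theorem~\ref{mainthm}. Indeed, $\rank(\varphi_i^\sigma)$ is the largest rank at a point of $O_\sigma$, and $\depth(I(\varphi_i^\sigma))$ is the codimension of the locus where the rank is smaller.
\end{proof}

For the other two parts we need to pass from homotopy equivalences to isomorphisms. Two complexes have the \textbf{same terms} if their modules are isomorphic in each homological degree.

\begin{lemma}
\label{lem:cancel}
Let $\Lambda=S_p/\fm_p^\ell S_p$. Let $G,G',E,E'$ be bounded complexes of finitely generated graded free $\Lambda$-modules, with homotopy equivalences $\gamma\colon G\to E$ and $\gamma'\colon G'\to E'$. Suppose that $G$ and $G'$ have the same terms, and that $E$ and $E'$ have the same terms. If the segments of $E$ and $E'$ in some interval of degrees are isomorphic, then so are the corresponding segments of $G$ and $G'$. In particular, if $G$ and $G'$ are contractible, then $G\cong G'$.
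\end{lemma}

\begin{proof}
The graded pieces of $\Lambda$ are finite-dimensional. Hence bounded complexes of finitely generated graded $\Lambda$-modules have finite-dimensional endomorphism algebras. The Krull--Schmidt theorem applies to them, so common direct summands can be cancelled.

A bounded contractible complex $C$ is a direct sum of complexes $[Z_i\xleftarrow{1}Z_i]$, with $C_i\cong Z_i\oplus Z_{i-1}$. By cancellation and induction on $i$, the terms of $C$ determine it up to isomorphism. Thus $\Cone(\gamma)\cong\Cone(\gamma')$ and $\Cone(1_G)\cong\Cone(1_{G'})$.

The mapping cylinder of $\gamma$ contains $G$ and $E$ as degreewise split subcomplexes, with contractible quotients $\Cone(\gamma)$ and $\Cone(1_G)$. Both inclusions therefore split, which gives
\[G\oplus\Cone(\gamma)\cong E\oplus\Cone(1_G).\]
The same holds for $\gamma'$. Restrict to the given interval and cancel.
\end{proof}

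The idea for part (2) is to build a homology class that can be removed by changing the complex in either of two places. To order $\ell$, no $e(X)$ consecutive differentials will see both changes.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Choose a cone $\sigma$ with $e(\sigma)=e:=e(X)$ and a closed point $p\in O_\sigma$. Use the notation of Section~\ref{sec:test}. For a graded complex $C$ over $T$, write $h_j(C)=[H_j(C)]_0$.

\textit{Step 1: Two Koszul complexes.}
Take a homogeneous system of parameters of $R'$, followed by $d-s$ generators of the ideal of $p$ in $A$. Let $t_1,\dots,t_d$ be the $\ell$th powers of these elements. They lie in $\fm_p^\ell$, and $p$ is their only common zero in $U_\sigma$. By Lemma~\ref{lem:height} and depth sensitivity, the top nonzero Koszul homology of $t_1,\dots,t_s$ on $T$ is in degree $e$. By \eqref{eq:split},
\[H_j(t;[T]_\alpha)=A/\langle t_{s+1},\dots,t_d\rangle\otimes_\kk H_j(t_1,\dots,t_s;N_\alpha).\]
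Hence $H_j(t;T)=0$ for $j>e$, and we can fix $\alpha$ with $H_e(t;[T]_\alpha)\ne0$. The vanishing also holds when the $t_i$ are replaced by any positive powers.

Put $K=K(t_1,\dots,t_d;T)$ and $K'=K(t_1^2,\dots,t_d^2;T)$. Let $g\colon K\to K'$ be the chain map that multiplies the basis element indexed by $I\subseteq\{1,\dots,d\}$ by $\prod_{i\notin I}t_i$. It is the identity on $K_d$, and it vanishes modulo $\langle t\rangle$ in all other degrees.

The map $g$ is injective on $H_e$. To see this, factor it into $d$ maps, each of which squares one $t_i$. The cone of $K(t_i;T)\to K(t_i^2;T)$ is homotopy equivalent to $K(t_i;T)$. So the cone of each factor is homotopy equivalent to a Koszul complex on powers of $t_1,\dots,t_d$, and its $H_{e+1}$ vanishes.

\textit{Step 2: Two maps that are injective on homology.}
Choose a bounded graded free complex $P$ over $T$ and a map $\varepsilon\colon P\to T(\alpha)$ such that $[\varepsilon]_0$ is a quasi-isomorphism and $P_0,\dots,P_{e-1}$ are sums of untwisted copies of $T$. To construct it, extend the first $e$ terms of a free $R_\sigma$-resolution of $[T]_\alpha$ to $T$. Then append a finite graded free $T$-resolution of the last kernel. Finite graded free resolutions exist over $S$, and hence over $T$, because Schreyer's proof of the syzygy theorem \cite[\S15.5]{eisenbud-ca} respects the grading.

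Let $P_{<e}$ be the subcomplex with terms $P_0,\dots,P_{e-1}$, and let $\kappa\colon P\to Q=P/P_{<e}$ be the projection. Set
\[C=P\otimes_TK,\qquad D=K'(\alpha)\oplus(Q\otimes_TK').\]
Define $\beta_1,\beta_2\colon C\to D$ by $\beta_1=(\varepsilon\otimes g,0)$ and $\beta_2=(0,\kappa\otimes g)$.

The terms of $K$ and $K'$ are untwisted. Hence $\varepsilon$ identifies $h_j(C)$ with $h_j(K(\alpha))$, and $h_j(P\otimes K')$ with $h_j(K'(\alpha))$. The ring $R_\sigma$ is Cohen--Macaulay \cite[Theorem~6.3.5]{bh}, so $[K']_0$ is acyclic. Since $P_{<e}$ is untwisted, it follows that $h_j(P_{<e}\otimes K')=0$ for $j\ge e$. By the long exact sequence, $h_j(P\otimes K')\to h_j(Q\otimes K')$ is injective for $j=e$ and bijective for $j>e$. Together with Step 1, this gives:
\begin{itemize}
\item $h_j(C)=h_j(D)=0$ for $j>e$, and $h_e(C)\ne0$;
\item each of $\beta_1$ and $\beta_2$ is injective on $h_e$.
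\end{itemize}

\textit{Step 3: The complexes over $T$.}
For $u,v\in\{0,1\}$, let $E(u,v)=\Cone(u\beta_1+v\beta_2)$. The maps $\beta_1$ and $\beta_2$ land in different summands of $D$. By Step 2, $h_j(E(u,v))$ vanishes for all $j>e$ if and only if $(u,v)\ne(0,0)$. Put
\[E=E(1,0)\oplus E(0,1),\qquad E'=E(0,0)\oplus E(1,1).\]
Then $h_j(E)=0$ for $j>e$, while $h_{e+1}(E')\ne0$.

Modulo $\langle t\rangle$, the map $\beta_1$ vanishes on $C_j$ for $j\ne d$, and $\beta_2$ vanishes on $C_j$ for $j<d+e$. So, modulo $\langle t\rangle$, the parameter $u$ occurs only in the differential of index $d+1$, and $v$ occurs only in differentials of index at least $d+e+1$. A segment with $e$ differentials therefore involves at most one of the two parameters. On the two summands of $E$, each parameter takes each value once, and the same is true of $E'$. Hence corresponding segments of $E$ and $E'$ with $e$ differentials are isomorphic modulo $\langle t\rangle$.

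\textit{Step 4: Extension to $X$.}
We claim that there is a bounded graded free complex $\widehat C$ over $S$ such that $\widehat C\otimes_ST$ is homotopy equivalent to $C$, and $\widehat C\otimes_SS_q$ is contractible for each closed point $q\ne p$.

By Lemma~\ref{lem:serre}, $C$ is quasi-isomorphic to a bounded complex $V$ of finitely generated graded $T$-modules annihilated by a power of $\langle t\rangle$. Thus $V$ is supported on the fiber over $p$ of the quotient map $\Spec S\setminus V(B)\to X$. Choose a finitely generated graded $S$-subcomplex $V^\circ\subseteq V$ with $V^\circ\otimes_ST=V$. Its support is the closure of the support of $V$. The fiber over $p$ is closed in $\Spec S\setminus V(B)$, so $V^\circ\otimes_SS_q=0$ for $q\ne p$. Let $\widehat C$ be a bounded graded free resolution of $V^\circ$. The claim follows, because quasi-isomorphic bounded free complexes are homotopy equivalent.

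Construct $\widehat D$ from $D$ in the same way, and transport $\beta_1,\beta_2$ to maps $\widehat C\otimes T\to\widehat D\otimes T$. After we replace $\widehat C$ by $(x^{\hat\sigma})^n\widehat C$ for $n\gg0$, both maps carry $\widehat C$ into $\widehat D$. Forming cones and sums as in Step 3 gives complexes $G$ and $G'$ over $S$ with the same terms. Over $T$ they are homotopy equivalent to $E$ and $E'$, and over $S_q$ they are contractible for $q\ne p$.

Finally, let $F_i=G_{i+e}$ and $F'_i=G'_{i+e}$ for $i\ge0$. By Step 3, $F_\bullet$ is a virtual resolution and $F'_\bullet$ is not. They are $(e,\ell)$-equivalent by Lemma~\ref{lem:cancel}, which applies at $p$ by Step 3 and at the other points by contractibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
The hypersurface $X$ is the toric variety with the fan of $\PP^d$ and character lattice
\[L=\Big\{m\in\ZZ^{d+1}\;\Big|\;\sum_jm_j=0,\quad m_0\equiv\cdots\equiv m_d\pmod{d+1}\Big\}.\]
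Its Cox ring is $\kk[x_0,\dots,x_d]$, and the coordinates $z_j=x_j^{d+1}$ and $y=x_0\cdots x_d$ have a common degree $H$. Put $\xi=y/x_1$, so that $\deg(\xi)=\deg(x_1^d)$. For $u\in\{0,1\}$, consider the complex
\[E(u)=\Big[S(H)\oplus S(dH)\xleftarrow{\left[\begin{smallmatrix}y&-z_1\\ u\xi^{d+1}&-uy^d\end{smallmatrix}\right]}S^2\xleftarrow{\left[\begin{smallmatrix}x_1^d\\ \xi\end{smallmatrix}\right]}S(-\deg\xi)\Big].\]
Let $F(u)$ be its tensor product with the graded Koszul complex on $z_1,\dots,z_d$. These $d$ coordinates have a single common zero $p\in X$.

For $q\ne p$, the complexes $F(0)$ and $F(1)$ are contractible over $S_q$. By Lemma~\ref{lem:cancel}, they are isomorphic modulo $\fm_q^{d-1}$. At $p$, the entries $\xi^{d+1}=z_0z_2\cdots z_d$ and $y^d$ lie in $\fm_p^{d-1}S_p$. Hence $F(0)$ and $F(1)$ are $(w,d-1)$-equivalent for every $w$.

It remains to compute the homology on the chart $x_0\ne0$, which contains $p$. Since $z_1,\dots,z_d$ is a regular sequence on $S$, this is the homology of
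\[\big[E(u)\otimes_SS[1/x_0]/\langle z_1,\dots,z_d\rangle\big]_0 .\]
Set $x_0=1$. The terms in homological degrees $0$ and $1$ are both $(\kk[y]/\langle y^{d+1}\rangle)^2$. The first differential is diagonal with entries $y$ and $-uy^d$, so it has rank $d+u$ over $\kk$. The term in degree $2$ has a basis consisting of $\xi^d$ and the $x_1y^j$ with $0\le j<d$. These map to $(y^d,0)$ and $(0,y^{j+1})$, so the second differential is injective of rank $d+1$. The first homology therefore has dimension
\[2(d+1)-(d+u)-(d+1)=1-u.\]
Thus $F(1)$ is a virtual resolution and $F(0)$ is not.
\end{proof}

\section{When Saturated Ideals of Minors Suffice}
\label{sec:range}

We now return to Loper's original conditions. On a singular variety they are too strong, because they exclude homology modules that have zero sheaf but are not $B$-torsion.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $F_\bullet$ satisfies (a) and (b) of Theorem~\ref{thm:loper}, then Lemma~\ref{lem:unbounded} shows that $F_\bullet\otimes S_\sigma$ is acyclic for every $\sigma$. Hence $F_\bullet$ is a virtual resolution.

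Conversely, let $F_\bullet$ be a virtual resolution of length at most $c=c(X)$. Condition (a) holds by Theorem~\ref{mainthm}. Let $i\le c$, and let $P$ be a prime containing $I(\varphi_i)$ but not $B$. We must show that $P$ has height at least $i$. If $P$ does not contain $\Bsm$, this follows from Theorem~\ref{mainthm}. Otherwise, the set $I=\{\rho\mid x_\rho\in P\}$ lies in a cone but in no smooth cone. The smallest cone $\sigma$ containing $I$ is then singular, and the height of $P$ is at least $|I|\ge\delta(\sigma)\ge c\ge i$.

Now suppose that $X$ is singular. Choose a singular cone $\sigma$ and a set $I\subseteq\sigma(1)$ of size $c$ that lies in no proper face. We claim that there is a class $\alpha$ such that no monomial of degree $\alpha$ in $S_\sigma$ has exponent zero at every $\rho\in I$.

If $I=\sigma(1)$, take any $\alpha$ with nonzero image in $\Cl(U_\sigma)$. This group is nonzero because $\sigma$ is singular. Otherwise, pick $\rho_0\in\sigma(1)\setminus I$ and take $\alpha=-\deg(x_{\rho_0})$. A monomial violating the claim would have the form $\chi^m/x_{\rho_0}$, where $m\in\sigma^\vee$ vanishes on $I$ and is positive on $\rho_0$. This would put $I$ in a proper face, so the claim holds.

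Let $M=S/\langle x_\rho\mid\rho\in I\rangle$, and let $\tau$ be a cone. If $I\not\subseteq\tau(1)$, then $M\otimes S_\tau=0$. If $I\subseteq\tau(1)$, then $\sigma$ is a face of $\tau$, so $S_\tau\subseteq S_\sigma$ and the claim gives $[M\otimes S_\tau]_\alpha=0$. Hence $M(\alpha)$ has zero sheaf, whereas $\widetilde M\ne0$.

Let $F_\bullet$ be the Koszul resolution of $M(\alpha)$, placed in homological degrees $1,\dots,c+1$. Then $F_\bullet$ is a virtual resolution and $F_\bullet(-\alpha)$ is not. The ideal $I(\varphi_{c+1})=\langle x_\rho\mid\rho\in I\rangle$ is a prime of height $c$ that does not contain $x^{\hat\sigma}$. It is therefore $B$-saturated, and (b) fails for $i=c+1$.
\end{proof}

\begin{remark}
For simplicial $X$, Loper's conditions become correct after a change of rings. Choose $n\ge1$ with $n\Cl(X)\subseteq\Pic(X)$, and let $S'=\kk[x_\rho^n\mid\rho\in\Sigma(1)]$. Then $F'_\bullet=\bigoplus_{\alpha\in\Pic(X)}[F_\bullet]_\alpha$ is a complex of finitely generated free $S'$-modules. Since $\Pic(U_\sigma)=0$, inverting $(x^{\hat\sigma})^n$ turns $F'_\bullet$ into a direct sum of copies of $\widetilde{F_\bullet}(U_\sigma)$. By Lemma~\ref{lem:unbounded}, $F_\bullet$ is a virtual resolution if and only if $F'_\bullet$ satisfies the conditions of Theorem~\ref{thm:loper} with respect to $B\cap S'$.
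\end{remark}

\section{Virtual Resolutions on Mori Dream Spaces}
\label{sec:mds}

In this section $X$ is a normal variety over $\kk$ whose invertible global functions are constant, and whose class group and Cox ring $S$ are finitely generated. Every Mori dream space is an example. The ring $S$ consists of the global sections of the Cox sheaf $\bigoplus_\alpha\cO_X(\alpha)$, and the algebra $S_U$ of sections over an affine open set is finitely generated \cite[\S1.6.1]{adhl}. A free complex is sheafified by replacing $S(\alpha)$ with $\cO_X(\alpha)$. Definitions~\ref{def:vres} and~\ref{def:test} and Proposition~\ref{prop:step} carry over without change. Neither $X$ nor $S$ is assumed to be Cohen--Macaulay.

\begin{theorem}
\label{thm:mds}
There is a finite partition of $X$ into smooth irreducible affine locally closed subvarieties $Z$, each with a test complex $W^Z$, that has the following property. A free complex $F_\bullet$ is a virtual resolution if and only if, for every $Z$ and every $i>\codim Z$, the complex $(F^Z_\bullet,\varphi^Z)=[F_\bullet\otimes_SW^Z]_0$ satisfies
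\begin{enumerate}[(a)]
\item $\rank(\varphi^Z_i)+\rank(\varphi^Z_{i+1})=\rank(F^Z_i)$,
\item $\depth(I(\varphi^Z_i))\ge i-\codim Z$.
\end{enumerate}
If $\eta$ is the generic point of $Z$, then $W^Z$ has length at most $\codim Z-\min_\alpha\depth\cO_X(\alpha)_\eta$.
\end{theorem}

\begin{proof}
Let $Y\subseteq X$ be a nonempty closed set, and let $\eta$ be the generic point of one of its components. Choose a system of parameters $\theta_1,\dots,\theta_s$ of $\cO_{X,\eta}$, and put $e=s-\min_\alpha\depth\cO_X(\alpha)_\eta$. On a small affine neighborhood $U=\Spec R$ of $\eta$, the $\theta_j$ are regular functions, their zero set is $Z=Y\cap U$, and $Z$ is smooth and irreducible. For $j>e$, the finitely generated $S_U$-module $H_j(\theta;S_U)$ vanishes at $\eta$ by depth sensitivity. After shrinking $U$, we may assume that these modules are zero.

Lemma~\ref{lem:serre}, followed by $\tau_{\le e}$, gives a quasi-isomorphism from $K(\theta;S_U)$ onto a complex $W$ of length at most $e$ that is annihilated by some $\langle\theta\rangle^n$. Let $A$ be the coordinate ring of $Z$. The surjection $R/\langle\theta\rangle^n\to A$ has nilpotent kernel, so it has a $\kk$-algebra section because $Z$ is smooth. This makes $R/\langle\theta\rangle^n$ a finite $A$-algebra, and each $[W_j]_\alpha$ a finitely generated $A$-module.

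Each $W_j$ is a finitely generated module over the finitely generated $A$-algebra $S_U/\langle\theta\rangle^nS_U$. By generic freeness \cite[Theorem~14.4]{eisenbud-ca}, the $W_j$ become free over $A$ after one nonzero element of $A$ is inverted. Lift the image of this element in $R/\langle\theta\rangle^n$ to $R$, and shrink $U$ by inverting the lift. Now each $[W_j]_\alpha$ is a direct summand of a free $A$-module. Hence $W$ is a test complex for $(U,Z)$.

Start with $Y=X$, and repeat the construction with $Y\setminus Z$ in place of $Y$. The process stops because $X$ is Noetherian. It produces a partition $Z_1,\dots,Z_r$ and test complexes for pairs $(U_j,Z_j)$ with $U_j\setminus Z_j\subseteq Z_1\cup\cdots\cup Z_{j-1}$. The theorem follows from Proposition~\ref{prop:step} by induction on $j$.
\end{proof}

\end{document}
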